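\documentclass[11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,indentfirst}
\allowdisplaybreaks

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ls}{\lesssim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Sharp Duality and Invariance for\\ Localized John--Nirenberg--Campanato Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B35; Secondary 42B30, 46E35.
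\endgraf {\it Key words and phrases}. localized John--Nirenberg--Campanato space, Hardy-kind space, duality, critical exponent, Lorentz space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $\cX$ be a cube or the whole of $\rn$. Sun, Xie and Yang proved that the localized John--Nirenberg--Campanato space $jn_{(p,q,s)_\alpha}(\cX)$ is the dual of the localized Hardy-kind space $hk_{(p',q',s)_\alpha}(\cX)$, and that neither space depends on $q\in[1,p)$. In this article we determine all pairs of indices for which a space of the first kind is the dual of a space of the second kind. In particular, when $0<n\alpha\le s+1$, the space $hk_{(p',\infty,s)_\alpha}(\cX)$ is a predual of $jn_{(p,q,s)_\alpha}(\cX)$ if and only if $1/q\ge1/p-\alpha$. The endpoint rests on a John--Nirenberg inequality of strong type at the critical exponent, with the optimal range of Lorentz indices. Except when they are Lebesgue spaces or zero, the spaces depend on $s$. We also find all the inclusions among them on $\rn$.}
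\end{minipage}
\end{center}

\section{Introduction}

John and Nirenberg \cite{JN} defined the space $JN_p$ by summing $p$-th powers of mean oscillations over disjoint cubes, and embedded it into weak $L^p$. Dafni et al.\ \cite{DHKY} showed that it does not embed into $L^p$, and constructed a predual. Tao et al.\ \cite{TYY} added an integrability exponent $q$, a polynomial degree $s$ and a smoothness index $\alpha$, and extended the weak type inequality and the duality to the resulting John--Nirenberg--Campanato spaces. On a cube these belong to the scale of spaces of bounded variation whose preduals were described by A.~Brudnyi and Yu.~Brudnyi \cite{BB}. We refer to the survey \cite{TYY2}, and to \cite{DGT} for recent work on $JN_p$.

The localized spaces $jn_{(p,q,s)_\alpha}(\cX)$ and $hk_{(v,w,s)_\alpha}(\cX)$ are due to Sun et al.\ \cite{SXY}. Their duality theorem and their invariance results give
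\begin{equation}\label{e.intro}
\big(hk_{(p',q_1',s)_\alpha}(\cX)\big)^*=jn_{(p,q_2,s)_\alpha}(\cX)\qquad\text{if } q_1=q_2\ \text{ or }\ q_1,q_2\in[1,p).
\end{equation}
For $\alpha>0$ and $q\ge p$ they left open how $jn_{(p,q,s)_\alpha}(\rn)$ is related to $L^q(\rn)$; see \cite[Remark 3.5]{SXY}.

When $0<\alpha<1/p$, scaling singles out the exponent $p^*$ given by $1/p^*=1/p-\alpha$. An estimate in weak $L^{p^*}$ follows from the inequalities of \cite{JN,TYY}, or from the self-improvement theory of Franchi et al.\ \cite{FPW}; see Claros et al.\ \cite{CPZ} for the latest form of that theory. This easily extends \eqref{e.intro} to $q_1,q_2<p^*$. Strong estimates at $p^*$ itself are obtained in that theory by truncation \cite{HK,CPZ}, which requires an additional hypothesis such as the presence of a gradient. The endpoint is also classical when $n\alpha=s+1$, which is the case of Sobolev spaces; see \cite[Section 1.3.4]{BB}. For the variant of the spaces defined by congruent cubes, Bai et al.\ \cite{BPYYZ} recently proved that independence of $q\in[1,p]$ holds exactly when $\alpha>0$.

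In this article we replace \eqref{e.intro} by a necessary and sufficient condition, allowing all four indices to differ on the two sides (Theorem \ref{t.dual}). Two features of the answer are new, to our knowledge. First, for every $\alpha\in(0,1/p)$ the critical exponent $q=p^*$ belongs to the range of invariance, although it does not when $\alpha=0$. Second, the degree $s$ cannot be changed, however large it is compared with $n\alpha$, unless the space is a Lebesgue space or zero. This is in contrast with the classical Campanato and Hardy spaces.

The sections are arranged as follows.

In Section \ref{s.def} we recall the spaces, reduce their study on $\rn$ to that on a cube, and set aside the finite-dimensional cases.

In Section \ref{s.eq} we prove the invariance for $1/q\ge1/p-\alpha$ (Theorem \ref{t.inv}) by means of a John--Nirenberg inequality in $L^{p^*,r}$ for every $r>p$ (Theorem \ref{t.jn}). The main step is a weak $\ell^p$ bound for the oscillations on \emph{all} dyadic cubes, nested or not (Proposition \ref{p.weak}). Its model is the weak $\ell^1$ bound for Haar coefficients of $BV$ functions of Cohen et al.\ \cite{CDPX}, which was applied to Sobolev inequalities in \cite{CMO}. Having no gradient to work with, we pierce the cubes of large oscillation by few points, and show that an isolated cluster of these points cannot sustain a large oscillation over many scales.

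Section \ref{s.ex} contains the examples. One iterative construction shows both the dependence on $s$ and the failure of the John--Nirenberg inequality for $r=p$ (Theorem \ref{t.ex}).

In Section \ref{s.emb} we determine all inclusions on $\rn$ (Theorem \ref{t.emb}), which answers the question from \cite{SXY} mentioned above. In Section \ref{s.dual} we prove the duality theorem.

We end with some notation. We write $\nn:=\{1,2,\ldots\}$, $\zz_+:=\nn\cup\{0\}$ and $1/p+1/p'=1$. Cubes are closed, with edges parallel to the axes, and distances are taken in the maximum norm. The cube $Q$ has side length $\ell(Q)$, and $\lambda Q$ is the concentric cube of side length $\lambda\ell(Q)$. A \emph{packing} is a finite family of cubes with pairwise disjoint interiors. We write $A\ls B$ for $A\le CB$, where $C$ may depend on $n$, the indices and the underlying domain, and $A\sim B$ for $A\ls B\ls A$. Throughout, $Q_0:=[0,1]^n$, $\cD_j$ is the family of its dyadic subcubes of side length $2^{-j}$, and $\cD:=\bigcup_{j\in\zz_+}\cD_j$. Results of \cite{SXY} and \cite{BB} are numbered as in the arXiv versions.

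\section{Localized John--Nirenberg--Campanato spaces}\label{s.def}

Let $\cP_s$ be the space of polynomials of degree at most $s$, with $\cP_{-1}:=\{0\}$. If a set $G$ contains a cube $I$ and has diameter at most $\lambda\ell(I)$, then, since all norms on $\cP_s$ are equivalent,
\begin{equation}\label{e.poly}
\sup_G|P|\le C(n,s,\lambda)\fint_I|P|,\qquad P\in\cP_s.
\end{equation}
Let $P_Q^{(s)}f\in\cP_s$ be determined by $\int_Q(f-P_Q^{(s)}f)P=0$ for all $P\in\cP_s$. It satisfies
\begin{equation}\label{e.proj}
\sup_Q|P_Q^{(s)}f|\ls\fint_Q|f|.
\end{equation}
An \emph{index} is a quadruple $\kappa=(p,q,s,\alpha)\in(1,\infty)\times[1,\infty)\times\zz_+\times[0,\infty)$. We always put
$$\delta:=\frac1p-\alpha,$$
and similarly $\delta_k:=1/p_k-\alpha_k$ for $\kappa_k=(p_k,q_k,s_k,\alpha_k)$. Note that $\delta<1$.

\begin{definition}[\cite{SXY}]
Let $\cX$ be $\rn$ or a cube, and fix $c_0\in(0,\ell(\cX))$, where $\ell(\rn):=\infty$. Let $P^{(s)}_{Q,c_0}f$ be $P_Q^{(s)}f$ if $\ell(Q)<c_0$, and $0$ otherwise. The space $jn_\kappa(\cX)=jn_{(p,q,s)_\alpha}(\cX)$ consists of those $f\in L^q_{\rm loc}(\cX)$ for which
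$$\|f\|_{jn_\kappa(\cX)}:=\sup_\pi\bigg\{\sum_{Q\in\pi}|Q|^{p\delta}\Big(\fint_Q|f-P^{(s)}_{Q,c_0}f|^q\Big)^{p/q}\bigg\}^{1/p}<\infty,$$
where $\pi$ runs over the packings in $\cX$.
\end{definition}

The next lemma collects \cite[Propositions 2.5, 2.7, 3.1 and 3.4]{SXY}.

\begin{lemma}\label{l.known}
\begin{itemize}
\item[\rm(i)] $jn_\kappa(\cX)$ is a Banach space, and different values of $c_0$ give equivalent norms.
\item[\rm(ii)] If $q<p$, then $jn_{(p,q,s)_\alpha}(\cX)=jn_{(p,1,s)_\alpha}(\cX)$.
\item[\rm(iii)] $jn_{(p,q,s)_0}(\cX)=L^q(\cX)$ if $q=p$, or if $q>p$ and $\cX$ is a cube.
\item[\rm(iv)] If $1/q<\delta$, then $jn_\kappa(\rn)=\{0\}$.
\end{itemize}
\end{lemma}

By the closed graph theorem, every inclusion between these spaces is continuous, and equal spaces have equivalent norms.

For $q\in[1,\infty]$ and $s\ge-1$ we also use
$$\omega_{q,s}(f,Q):=\inf_{P\in\cP_s}|Q|^{-1/q}\|f-P\|_{L^q(Q)},\qquad
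[f]_{(p,q,s)_\alpha;\cX}:=\sup_\pi\Big\{\sum_{Q\in\pi}\big[|Q|^\delta\omega_{q,s}(f,Q)\big]^p\Big\}^{1/p}.$$
By \eqref{e.proj}, $P_Q^{(s)}f$ attains the infimum up to a constant factor. So $[f]_{\kappa;\cX}$ is equivalent to the seminorm of the space $JN_{(p,q,s)_\alpha}(\cX)$ of \cite{TYY}. A packing in a fixed cube $Q$ has boundedly many members of side length at least $c_0$. Together with \eqref{e.poly}, this gives
\begin{equation}\label{e.cube}
\|f\|_{jn_\kappa(Q)}\sim[f]_{\kappa;Q}+\|f\|_{L^q(Q)}\sim[f]_{\kappa;Q}+\|f\|_{L^1(Q)}.
\end{equation}

\begin{lemma}\label{l.loc}
If $1/q\ge\delta$, then
$$\|f\|_{jn_\kappa(\rn)}^p\sim\sum_{z\in\zz^n}\|f\|^p_{jn_\kappa(z+[0,2]^n)}.$$
In particular, $\|f\|_{jn_\kappa(\rn)}\sim\|f\|_{jn_\kappa(3Q_0)}$ for $f$ supported in $Q_0$.
\end{lemma}

\begin{proof}
Take $c_0=1$. The cubes $z+[0,2]^n$ form $2^n$ families with disjoint interiors, which gives the lower bound.

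For the upper bound, fix a packing. Each member of side length less than $1$ lies in some $z+[0,2]^n$, so these members are accounted for. For a member $Q$ with $\ell(Q)\ge1$, let $Z_Q$ be the set of $z$ such that $z+Q_0$ meets $Q$, and let $b_z:=\|f\|_{L^q(z+Q_0)}$. Since $\#Z_Q\ls|Q|$,
$$|Q|^{\delta-1/q}\|f\|_{L^q(Q)}\ls|Q|^{\delta-1/q+(1/q-1/p)_+}\|b\|_{\ell^p(Z_Q)}\le\|b\|_{\ell^p(Z_Q)}.$$
If $z\in Z_Q$, then $Q$ contains a unit cube lying in $z+3Q_0$. Hence each $z$ belongs to at most $3^n$ of the sets $Z_Q$. Since $b_z\ls\|f\|_{jn_\kappa(z+[0,2]^n)}$, the upper bound follows.
\end{proof}

For a cube, the following fact is known; see \cite[Section 1.3.4]{BB}.

\begin{lemma}\label{l.triv}
If $n\alpha>s+1$, then $jn_\kappa(Q)=\cP_s$ for each cube $Q$, and $jn_\kappa(\rn)=\{0\}$.
\end{lemma}

\begin{proof}
Let $f\in jn_\kappa(Q)$, let $\varphi$ be a test function in the interior of $Q$, and let $|\beta|=s+1$. Split $\varphi$ by a smooth partition of unity adapted to the cubes $I_z:=hz+[0,2h]^n$, $z\in\zz^n$. Summing over those $I_z$ which meet the support of $\varphi$ and using the H\"older inequality, we get
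$$\Big|\int f\,\partial^\beta\varphi\Big|\le C_\varphi h^{-s-1}\sum_z|I_z|\,\omega_{1,s}(f,I_z)\ls C_\varphi h^{n\alpha-s-1}[f]_{\kappa;Q}\to0\quad\text{as }h\to0.$$
So $f\in\cP_s$. The converse is clear from \eqref{e.cube}. On $\rn$, non-zero polynomials are excluded by Lemmas \ref{l.known}(iv) and \ref{l.loc}.
\end{proof}

\begin{definition}
The index $\kappa$ is \emph{admissible on} $\cX$ if $n\alpha\le s+1$ and, when $\cX=\rn$, also $1/q\ge\delta$.
\end{definition}

Thus $jn_\kappa(\cX)$ is $\cP_s$ or $\{0\}$ if $\kappa$ is not admissible. If $\kappa$ is admissible, it contains all test functions, by the Taylor formula, \eqref{e.cube} and Lemma \ref{l.loc}.

\section{Equivalent norms up to the critical exponent}\label{s.eq}

This section is devoted to the following two theorems.

\begin{theorem}\label{t.inv}
Let $(p,q,s,\alpha)$ be an index with $\alpha>0$ and $1/q\ge1/p-\alpha$. Then
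$$jn_{(p,q,s)_\alpha}(\cX)=jn_{(p,1,s)_\alpha}(\cX)\quad\text{and}\quad JN_{(p,q,s)_\alpha}(\cX)=JN_{(p,1,s)_\alpha}(\cX),$$
with equivalent norms and seminorms, respectively.
\end{theorem}

Recall that $\|F\|_{L^{t,r}}:=\{\int_0^\infty[\tau^{1/t}F^*(\tau)]^r\,d\tau/\tau\}^{1/r}$, where $F^*$ is the non-increasing rearrangement of $F$. These spaces increase with $r$, and $L^{t,t}=L^t$.

\begin{theorem}\label{t.jn}
Let $p\in(1,\infty)$, $s\in\zz_+$, $\alpha\in(0,1/p)$, $p^*:=1/\delta$ and $r\in(p,\infty)$. There is $C=C(n,p,s,\alpha,r)$ such that, for every cube $Q$ and $f\in L^1(Q)$,
$$\|f-P_Q^{(s)}f\|_{L^{p^*,r}(Q)}\le C\,[f]_{(p,1,s)_\alpha;Q}.$$
In particular, this holds with $L^{p^*}(Q)$ on the left.
\end{theorem}

Given $f\in L^1(Q_0)$, a set $G\subset Q_0$ and $Q\in\cD$, put
$$E(G):=\inf_{P\in\cP_s}\int_G|f-P|,\qquad \wh Q:=3Q\cap Q_0,\qquad c_Q:=|Q|^{\delta-1}E(\wh Q).$$
Each $\wh Q$ lies in a cube contained in $5Q\cap Q_0$. For $Q\in\cD_j$ these cubes form at most $5^n$ packings, so
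\begin{equation}\label{e.level}
\Big(\sum_{Q\in\cD_j}c_Q^p\Big)^{1/p}\le C_0[f]_{(p,1,s)_\alpha;Q_0},\qquad j\in\zz_+.
\end{equation}
The key point is that a weak form of \eqref{e.level} holds for all generations together.

\begin{proposition}\label{p.weak}
Let $p\in(1,\infty)$, $s\in\zz_+$ and $\alpha\in[0,\infty)$. If $n=1$, assume that $-\delta\notin\{0,\ldots,s\}$. Then, for all $f\in L^1(Q_0)$ and $\eps>0$,
$$N(\eps):=\#\{Q\in\cD:\ c_Q>\eps\}\ls\eps^{-p}[f]^p_{(p,1,s)_\alpha;Q_0}.$$
\end{proposition}

The proof uses two combinatorial lemmas, neither of which is new. The first is the classical greedy piercing argument. The second is the count behind well-separated pair decompositions; compare \cite{CK}.

\begin{lemma}\label{l.pierce}
Let $\mathcal F$ be a family of cubes in $Q_0$ whose pairwise disjoint subfamilies have at most $M$ members. Then some set $S\subset Q_0$ with $\#S\le2^nM$ meets every cube of $\mathcal F$.
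\end{lemma}

\begin{proof}
Suppose first that $\mathcal F$ is finite. Select a smallest cube, put its vertices into $S$, and discard all cubes which meet it. Each discarded cube contains one of these vertices. Repeat until no cube is left. The selected cubes are pairwise disjoint, so $\#S\le2^n\lfloor M\rfloor=:k$.

In general, for each $I\in\mathcal F$ the $k$-tuples of points of $Q_0$ with an entry in $I$ form a compact set. These sets have the finite intersection property, and hence a common element.
\end{proof}

\begin{lemma}\label{l.count}
Let $S\subset Q_0$ be finite and $L\in\nn$. There are at most $C(n,L)\,\#S$ cubes $Q\in\cD$ such that $2^LQ$ contains two points of $S$ at distance at least $2^{-L}\ell(Q)$.
\end{lemma}

\begin{proof}
Choose an increasing sequence $\{S_j\}_{j\in\zz}$, where $S_j$ is a maximal subset of $S$ with mutual distances at least $2^{-j}$. Let $Q\in\cD_j$ and $x,y\in S\cap2^LQ$ be as in the statement. There are $x',y'\in S_{j+L+1}$ at distance less than $2^{-j-L-1}$ from $x,y$, respectively. Then $0<|x'-y'|<2^{L+1-j}$, so $x'$ and $y'$ are not both in $S_{j-L-1}$. Thus $2^{L+1}Q$ contains a point of $S_{j+L+1}\setminus S_{j-L-1}$. A given point lies in this difference for at most $2L+2$ values of $j$. For each of them it lies in $2^{L+1}Q$ for at most $(2^{L+1}+1)^n$ cubes $Q\in\cD_j$.
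\end{proof}

\begin{proof}[Proof of Proposition \ref{p.weak}]
Assume that $[f]_{(p,1,s)_\alpha;Q_0}\le1$. By \eqref{e.level}, $N(\eps)=0$ for $\eps\ge C_0$, so let $\eps<C_0$. We will choose first a large integer $m\ge2$ and then a small $\eta>0$, both independent of $f$ and $\eps$. Constants $C_m$ may depend on $m$ but not on $\eta$, and constants $C$ depend on neither.

By Lemma \ref{l.pierce}, there is a set $S\subset Q_0$, containing the vertices of $Q_0$, such that $\#S\le2^n(\eta\eps)^{-p}+2^n$ and
\begin{equation}\label{e.free}
E(I)\le\eta\eps|I|^{1-\delta}\quad\text{for every cube }I\subset Q_0\setminus S.
\end{equation}
For $Q\in\cD_j$ with $j\ge m$, let $T\in\cD_{j-m}$ be its ancestor and let $h:=2^{-j-m-1}$. Call $Q$ \emph{regular} if $j\ge m$ and any two points of $S\cap\wh T$ are at distance less than $h$. Since $\wh T\subset2^{m+2}Q$, Lemma \ref{l.count} shows that at most $C_m\#S$ cubes of $\cD$ are not regular.

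Fix a regular $Q$. Suppose that $\Omega\subset\wh T\setminus S$ is a union of dyadic cubes of side length $h$ which is connected through common faces. We claim that
\begin{equation}\label{e.chain}
E(\Omega)\le C_m\eta\eps|Q|^{1-\delta}=:e.
\end{equation}
Indeed, apply \eqref{e.free} to two of these cubes with a common face and to the cube midway between them. By \eqref{e.poly}, the optimal polynomials of the two cubes differ by at most $C_m\eta\eps h^{-n\delta}$ on $\wh T$. As $\Omega$ consists of at most $C_m$ cubes, \eqref{e.chain} follows.

In particular, $c_Q\le C_m\eta\eps$ if $S\cap\wh Q=\emptyset$. Otherwise choose $x_0\in S\cap\wh Q$ and $R\in\cD_{j+m}$ with $x_0\in R\subset\wh Q$. The interior $U$ of $2R$ contains $S\cap\wh T$. We shall prove that
\begin{equation}\label{e.key}
c_Q\le C_m\eta\eps+C_12^{-m\gamma}(c_R+c_T),
\end{equation}
where $C_1$ and $\gamma>0$ do not depend on $m$ or $\eta$.

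\emph{Case 1) $n\ge2$, or $n=1$ and $\wh T$ contains an endpoint of $Q_0$.} The set $\Omega:=\wh Q\setminus U$ is a union of slabs of the box $\wh Q$, one or two in each coordinate direction, of thickness at least $h$. If $n\ge2$, slabs in different directions overlap. If $n=1$, the endpoint lies in $U$, so there is only one slab. In both situations \eqref{e.chain} applies.

Let $P$ be optimal for $\Omega$. The set $\Omega\cap\wh R$ contains a cube of side length $h=\ell(R)/2$. Comparing $P$ on this cube with an optimal polynomial for $\wh R$, we obtain from \eqref{e.poly} that
$$\int_{\wh R}|f-P|\le C[e+E(\wh R)].$$
Since $\wh Q\subset\Omega\cup\wh R$, it follows that $E(\wh Q)\le C[e+E(\wh R)]$. As $|Q|^{\delta-1}E(\wh R)=2^{-mn(1-\delta)}c_R$, this gives \eqref{e.key} for any $\gamma\le1-\delta$.

\emph{Case 2) $n=1$ and $\wh T$ contains no endpoint of $Q_0$.} Now $\wh T=3T$, and $\wh T\setminus U$ consists of two intervals $\Omega_\pm$. Each has length at least $|T|/2$ and meets $\wh R$ in an interval of length $h$. Let $P_\pm$ be optimal for $\Omega_\pm$. By \eqref{e.chain} and the comparison used in Case 1),
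\begin{equation}\label{e.two}
\int_{\wh R}|f-P_\pm|\le C[e+E(\wh R)],\qquad\int_{\wh T}|f-P_\pm|\le C[e+E(\wh T)].
\end{equation}
Write $P_+(x)-P_-(x)=\sum_{i=0}^sa_i(x-x_0)^i$. Approximating $f$ by $P_-$ on $\wh Q$ gives
$$E(\wh Q)\le C[e+E(\wh R)]+C\sum_{i=0}^s|a_i||Q|^{i+1}.$$
By \eqref{e.two}, $|a_i||R|^{i+1}\le C[e+E(\wh R)]$ and $|a_i||T|^{i+1}\le C[e+E(\wh T)]$. Therefore
$$|a_i||Q|^{i+\delta}\le C_m\eta\eps+C\min\big\{2^{m(i+\delta)}c_R,\ 2^{-m(i+\delta)}c_T\big\}.$$
This proves \eqref{e.key} with $\gamma:=\min\{1-\delta,|\delta|,|1+\delta|,\ldots,|s+\delta|\}$, which is positive by hypothesis.

Now fix $m$ so that $A:=2^{m\gamma}/(4C_1)$ satisfies $A^p\ge4^{n+1}$, and then fix $\eta$ so that $C_m\eta\le1/2$ in the estimates above. If $Q$ is regular and $c_Q>\eps$, then $\wh Q$ meets $S$ and, by \eqref{e.key}, $c_R>A\eps$ or $c_T>A\eps$. A given $R$ arises from at most $3^n$ cubes $Q$, because $R\subset3Q$. A given $T$ arises from at most $4^n$ cubes $Q$, because $3Q$ must meet the set $S\cap\wh T$, whose diameter is less than $h$. Hence
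$$N(\eps)\le C_m\#S+2\cdot4^nN(A\eps).$$
Since $\eps<C_0$, we conclude that $\eps^pN(\eps)\le C'+\frac12(A\eps)^pN(A\eps)$, with $C'$ independent of $f$ and $\eps$. As $N$ vanishes on $[C_0,\infty)$, finitely many iterations give $\eps^pN(\eps)\le2C'$.
\end{proof}

We also need the sequence form of the classical embedding of Besov spaces into Lorentz spaces.

\begin{lemma}\label{l.seq}
Let $1\le r<t<\infty$, $d_Q\ge0$ and $F:=\sum_{Q\in\cD}d_Q|Q|^{-1/t}\mathbf 1_{\wh Q}$. Then
$$\|F\|_{L^t}\ls\|F\|_{L^{t,r}}\ls\|d\|_{\ell^r(\cD)}.$$
\end{lemma}

\begin{proof}
Let $F_j$ be the sum over $\cD_j$ and $b_j:=\|d\|_{\ell^r(\cD_j)}$. Then $\|F_j\|_{L^\infty}\ls2^{jn/t}b_j$ and $\|F_j\|_{L^r}\ls2^{jn(1/t-1/r)}b_j$. Use the first bound for $j\le k$, and the second with the Chebyshev inequality for $j>k$. This gives
$$2^{-kn/t}F^*(2^{-kn})\ls\sum_{j\le k}2^{-(k-j)n/t}b_j+\sum_{j>k}2^{-(j-k)n(1/r-1/t)}b_j.$$
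Take the $\ell^r$ norm in $k\in\zz_+$ and apply the Young inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.jn}]
Both sides scale in the same way, so we may take $Q=Q_0$. We may also assume $r<p^*$. If $I'$ is a dyadic child of $I\in\cD$, then \eqref{e.proj} gives $|P^{(s)}_{I'}f-P^{(s)}_If|\ls\omega_{1,s}(f,I)$ on $I'$. It also shows that $P_I^{(s)}f(x)\to f(x)$ as $I$ shrinks to a Lebesgue point $x$. Hence
\begin{equation}\label{e.point}
|f-P_{Q_0}^{(s)}f|\ls\sum_{I\in\cD}c_I|I|^{-\delta}\mathbf 1_I\quad\text{almost everywhere in }Q_0.
\end{equation}
Since $\delta>0$, Proposition \ref{p.weak} applies in every dimension. Together with $r>p$, it gives $\|c\|_{\ell^r(\cD)}\ls[f]_{(p,1,s)_\alpha;Q_0}$. Lemma \ref{l.seq} with $t=p^*$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.inv}]
We claim that, uniformly in the cube $Q$,
\begin{equation}\label{e.one}
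|Q|^\delta\omega_{q,s}(f,Q)\ls[f]_{(p,1,s)_\alpha;Q}.
\end{equation}
If $\delta>0$, this follows from Theorem \ref{t.jn} and the H\"older inequality. If $\delta\le0$, we may assume $Q=Q_0$ and $q\ge p$. Estimate \eqref{e.point} remains valid. By \eqref{e.level}, the sum over $\cD_j$ in it has $L^q$ norm at most $C2^{jn(\delta-1/q)}[f]_{(p,1,s)_\alpha;Q_0}$, which is summable in $j$. This proves \eqref{e.one}.

For any packing $\pi$ in $\cX$ we have $\sum_{Q\in\pi}[f]^p_{(p,1,s)_\alpha;Q}\le[f]^p_{(p,1,s)_\alpha;\cX}$. So \eqref{e.one} gives $[f]_{(p,q,s)_\alpha;\cX}\ls[f]_{(p,1,s)_\alpha;\cX}$, and the converse is the H\"older inequality. The localized statement now follows from \eqref{e.cube} and Lemma \ref{l.loc}.
\end{proof}

\begin{remark}\label{r.jn}
\begin{itemize}
\item[(i)] Let $0<\alpha<1/p$ and let $\mu$ be a measure. Suppose that $\omega_{1,s}(f,I)\le|I|^\alpha[\mu(I)/|I|]^{1/p}$ for all cubes $I\subset Q$. Theorem \ref{t.jn} gives $\|f-P_Q^{(s)}f\|_{L^{p^*}(Q)}\ls\mu(Q)^{1/p}$. For this model functional of \cite{FPW,CPZ}, with the Lebesgue measure as the underlying weight, the strong inequality therefore needs no truncation hypothesis.
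\item[(ii)] Theorem \ref{t.jn} fails if only dyadic packings are used. The function $\sum_{k\in\nn}2^{kn\delta}\mathbf 1_{[0,2^{-k}]^n}$ is almost everywhere constant on each dyadic cube not containing the origin. It has finite dyadic seminorm, but is not in $L^{p^*}$.
\item[(iii)] The restriction for $n=1$ in Proposition \ref{p.weak} is necessary. If $-\delta=i\in\{0,\ldots,s\}$, then $(x-\frac12)^i\mathbf 1_{[1/2,1]}(x)$ has finite seminorm, while $c_Q\gtrsim1$ whenever $\frac12\in Q$.
\end{itemize}
\end{remark}

\section{Non-equivalent norms}\label{s.ex}

In this section $Q_1:=3Q_0$. For a cube $J$ and a function $\phi$, let $\phi_J$ be the function obtained from $\phi$ by the translation and dilation which map $Q_0$ onto $J$. We begin with test functions which detect $p$, $q$ and $\alpha$.

\begin{lemma}\label{l.test}
Let $n\alpha\le s+1$ and fix a non-zero $\phi\in C_c^\infty((0,1)^n)$. Let $Q\in\cD$ have volume $V$, and let $f:=\sum_J\phi_J$, where $J$ runs over all dyadic subcubes of $Q$ of a given volume $\tau\le V$. Then
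$$\|f\|_{jn_\kappa(Q_1)}\sim V^{1/p}\tau^{-\alpha}+V^{1/q}.$$
\end{lemma}

\begin{proof}
We use \eqref{e.cube}. We have $\|f\|_{L^q}\sim V^{1/q}$, and the packing formed by the cubes $J$ gives $[f]_{\kappa;Q_1}\gtrsim V^{1/p}\tau^{-\alpha}$.

For the upper bound, the Taylor formula gives
$$\omega_{\infty,s}(f,I)\ls\min\{1,(|I|/\tau)^{(s+1)/n}\}\le(|I|/\tau)^\alpha.$$
The members $I$ of a packing which meet $Q$ and have $|I|\le V$ lie in $3Q$, so together they contribute at most $CV^{1/p}\tau^{-\alpha}$. At most $3^n$ larger members meet $Q$. Each contributes at most $C|I|^{\delta-1/q}V^{1/q}\ls V^\delta+V^{1/q}$, and $V^\delta\le V^{1/p}\tau^{-\alpha}$.
\end{proof}

These functions do not detect $s$. For that we need many scales.

\begin{theorem}\label{t.ex}
Let $p\in(1,\infty)$, $s\in\zz_+$ and $0\le n\alpha<s+1$.
\begin{itemize}
\item[\rm(i)] Let $q\in[1,\infty)$ if $\alpha>0$, and $q\in[1,p)$ if $\alpha=0$. There is a sequence $\{f_L\}_{L\in\nn}$ in $C_c^\infty((0,1)^n)$, bounded in $jn_{(p,q,s)_\alpha}(Q_1)$, such that $[f_L]_{(p,1,s-1)_\alpha;Q_1}\to\infty$. If $\alpha=0$, then also $\|f_L\|_{L^p}\to\infty$.
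\item[\rm(ii)] If $0<\alpha<1/p$, there is a sequence in $C_c^\infty((0,1)^n)$ which is bounded in $jn_{(p,1,s)_\alpha}(Q_1)$ and unbounded in $L^{p^*,p}$. Thus the range $r>p$ in Theorem \ref{t.jn} is optimal.
\end{itemize}
\end{theorem}

The case $s=\alpha=0$ of (i) recovers the result $JN_p\ne L^p$ of \cite{DHKY}.

We first choose the building blocks. Let $H:=[\frac14,\frac12]^n$. Take a real $\phi\in C_c^\infty((0,1)^n)$ which equals a non-zero multiple of $x_1^s$ near $H$. The support $\Sigma$ of $\nabla^{s+1}\phi$ is a compact subset of $(0,1)^n\setminus H$. Take a non-negative $\psi\in C_c^\infty((0,1)^n\setminus H)$ which is positive on $\Sigma$ and has $\int\psi^p=1$. Let $\Phi$ and $\Psi$ be the $\zz^n$-periodizations of $\phi$ and $\psi$.

\begin{lemma}\label{l.block}
After multiplying $\phi$ by a small positive constant, we have, for all cubes $I\subset\rn$,
$$\int(|\phi|+\psi)\le1,\qquad|I|^{-\alpha}\omega_{1,s}(\phi,I)\le\fint_I\psi,\qquad|I|^{-\alpha}\omega_{\infty,s}(\Phi,I)\le\fint_I\Psi.$$
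\end{lemma}

\begin{proof}
The H\"older inequality gives $\int\psi<1$. So it suffices to prove the last two inequalities up to a constant.

If $I$ misses $\Sigma$, then $\omega_{1,s}(\phi,I)=0$. Otherwise $\int_I\psi\gtrsim\min\{1,|I|\}$, because $\psi$ is bounded below near $\Sigma$. On the other hand, $|I|^{1-\alpha}\omega_{1,s}(\phi,I)\ls\min\{1,|I|\}$, by the Taylor formula for $|I|\le1$ and by taking $P=0$ for $|I|>1$.

Similarly, $|I|^{-\alpha}\omega_{\infty,s}(\Phi,I)$ is bounded, and it vanishes unless $I$ meets $\Sigma+\zz^n$. In that case $\fint_I\Psi\gtrsim1$.
\end{proof}

Consider pairs $(f,u)$ of real functions in $C_c^\infty((0,1)^n)$ with $u\ge0$ and $\int u^p=1$. For $q\in\{1,\infty\}$ define
$$\Delta_q(f,u):=\sup_{I\subset Q_1}\bigg[|I|^{-\alpha}\omega_{q,s}(f,I)+\fint_Iu-2\Big(\fint_Iu^p\Big)^{1/p}\bigg].$$
Cubes outside $Q_0$ show that $\Delta_q\ge0$, and clearly $\Delta_q(0,u)=0$.

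A \emph{step of generation $j$} is the following operation. For each $K\in\cD_j$ choose a dyadic cube $J=J(K)\subset K$, and set
$$a_K:=\Big(\frac1{|J|}\int_Ku^p\Big)^{1/p},\qquad g:=\sum_{K\in\cD_j}a_K|J|^\alpha\phi_J,\qquad\wt u:=\sum_{K\in\cD_j}a_K\psi_J,\qquad\wt f:=f\pm g.$$
Since $\int_K\wt u^{\,p}=\int_Ku^p$, the pair $(\wt f,\wt u)$ is of the same kind.

\begin{lemma}\label{l.step}
Given $(f,u)$ and $\eps>0$, there is $j_0$ such that every step of generation $j\ge j_0$ satisfies $\Delta_1(\wt f,\wt u)\le\Delta_1(f,u)+\eps$, whatever the sign and the cubes $J(K)$. If $\alpha>0$ and $J(K)=K$ for all $K$, the same is true of $\Delta_\infty$.
\end{lemma}

\begin{proof}
Let $h:=2^{-j}\le t<1$. The constants in $O(\cdot)$ may depend on $f$ and $u$.

\emph{Case 1) $\ell(I)\le t$.} By the Taylor formula, $|I|^{-\alpha}\omega_{\infty,s}(f,I)=O(t^{s+1-n\alpha})$. By Lemma \ref{l.block}, scaling and subadditivity,
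$$|I|^{-\alpha}\omega_{1,s}(g,I)\le\fint_I\wt u.$$
Suppose next that $J(K)=K$ for all $K$, and let $a$ be the value of $u$ at the center of $I$. Put $a_K:=0$ for the dyadic cubes of side length $h$ outside $Q_0$. Then $a_K=a+O(t)$ for every $K$ meeting $I$. Thus, on $I$,
$$\wt u=a\Psi(\cdot/h)+O(t),\qquad g=ah^{n\alpha}\Phi(\cdot/h)+g_1,$$
where $g_1=O(th^{n\alpha})$ and $\nabla^{s+1}g_1=O(th^{n\alpha-s-1})$. These two bounds give $|I|^{-\alpha}\omega_{\infty,s}(g_1,I)=O(t)$. By Lemma \ref{l.block},
$$|I|^{-\alpha}\omega_{\infty,s}(g,I)\le\fint_I\wt u+O(t).$$
Since $\fint_I\wt u\le(\fint_I\wt u^{\,p})^{1/p}$ and $n\alpha<s+1$, we can fix $t$ so small that, in both situations and for all $h\le t$, the bracket defining $\Delta_q(\wt f,\wt u)$ is at most $\eps$ on these cubes.

\emph{Case 2) $\ell(I)>t$.} Here $o(1)$ refers to $j\to\infty$ and is uniform in $I$ and in the cubes $J(K)$. The cubes $K$ which meet the boundary of $I$ have total measure $O(h)$. Since $u$ is bounded and $\int_K\wt u^{\,p}=\int_Ku^p$, we get
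$$\fint_I\wt u^{\,p}=\fint_Iu^p+o(1).$$
Since $|J|\le|K|\le|I|$, Lemma \ref{l.block} gives
$$\int_K\big(|I|^{-\alpha}|g|+\wt u\big)\le a_K|J|\le|K|\Big(\fint_Ku^p\Big)^{1/p}=\int_Ku+O(h|K|).$$
Summing over the cubes $K$ which meet $I$, we obtain
$$|I|^{-\alpha}\fint_I|g|+\fint_I\wt u\le\fint_Iu+o(1).$$
As $\omega_{1,s}(\wt f,I)\le\omega_{1,s}(f,I)+\fint_I|g|$, the bracket for $q=1$ increases by at most $o(1)$. If $\alpha>0$ and $J(K)=K$ for all $K$, then $\|g\|_{L^\infty}=O(h^{n\alpha})=o(1)$, and the same follows for $q=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ex}]
Start from $(0,\psi)$ and perform $L$ steps as in Lemma \ref{l.step}, with $\eps=1/L$. Let each generation exceed the preceding one by at least $2$. The final pair $(f_L,u_L)$ satisfies
\begin{equation}\label{e.control}
|I|^{-\alpha}\omega_{1,s}(f_L,I)\le2\Big(\fint_Iu_L^p\Big)^{1/p}+1,\qquad I\subset Q_1.
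\end{equation}
Hence $[f_L]_{(p,1,s)_\alpha;Q_1}\le2+|Q_1|^{1/p}$. If $\alpha>0$ and always $J(K)=K$, the same holds with $\omega_{\infty,s}$ in place of $\omega_{1,s}$. Since $f_L$ vanishes on a unit subcube of $Q_1$, \eqref{e.poly} gives $\|f_L\|_{L^1}\ls\omega_{1,s}(f_L,Q_1)\ls1$. In view of \eqref{e.cube} and Lemma \ref{l.known}(ii), this gives the boundedness in (i) and (ii), provided that we take $J(K)=K$ in (i).

To finish the proof of (i), let $H_K$ be the image of $H$ under the map from $Q_0$ onto $K$. At a given step, consider the packing $\pi:=\{H_K:\ a_K\ne0\}$ and the seminorm
$$\nu(F):=\Big\{\sum_{I\in\pi}\big[|I|^\delta\omega_{1,s-1}(F,I)\big]^p\Big\}^{1/p}.$$
With $b:=|H|^\delta\omega_{1,s-1}(\phi,H)>0$, we have $\nu(g)^p=b^p\sum_K|K|a_K^p=b^p$. Since $\nu(f+g)+\nu(f-g)\ge2\nu(g)$, we can choose the sign so that $\nu(\wt f)\ge b$.

The cubes of $\pi$ belong to $\cD_{j+2}$, and $\wt u$ vanishes on them. By induction, at all later steps $a_K=0$ whenever $K$ lies in one of these cubes. So later steps do not change the function on them, and later packings do not overlap them. The union of the $L$ packings therefore gives
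$$[f_L]_{(p,1,s-1)_\alpha;Q_1}\ge bL^{1/p}.$$
If $\alpha=0$, the left-hand side is at most $\|f_L\|_{L^p}$. This proves (i).

For (ii), let
$$\Lambda(F):=\int_0^\infty\lambda^{p-1}|\{|F|>\lambda\}|^{p\delta}\,d\lambda,$$
which is a constant multiple of $\|F\|^p_{L^{p^*,p}}$. If $F$ is bounded with compact support and $a\ge0$, then
\begin{equation}\label{e.add}
\liminf_{|J|\to0}\Lambda\big(F+a|J|^{-\delta}\phi_J\big)\ge\Lambda(F)+a^p\Lambda(\phi).
\end{equation}
To see this, let $B:=\|F\|_{L^\infty}$. For $\lambda\le B$, the distribution function of the sum is at least $(|\{|F|>\lambda\}|-|J|)_+$. For $\lambda>B$, it is at least $|J|\,|\{a|\phi|>|J|^\delta(\lambda+B)\}|$. Take $|J|^\delta\lambda$ as a new variable in the second range. Then \eqref{e.add} follows by monotone convergence.

At each step, $g=\sum_K\mu_K^{1/p}|J|^{-\delta}\phi_J$, where the numbers $\mu_K:=\int_Ku^p$ add up to $1$. We take the plus sign and fix the generation first. By \eqref{e.add}, we can then choose the cubes $J(K)$, one after another, so small that $\Lambda(\wt f)\ge\Lambda(f)+\Lambda(\phi)/2$. Thus $\Lambda(f_L)\ge L\Lambda(\phi)/2$, which proves (ii).
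\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] By \eqref{e.control}, the estimate in $L^{p^*,p}$ fails even under the hypothesis of Remark \ref{r.jn}(i), when $n\alpha<s+1$. With truncation that estimate is available; see \cite{CPZ}.
\item[(ii)] Among the introductory examples in \cite[Section 1.3.3]{BB} it is stated that, for $\alpha=0$ and $q<p$, the space of degree $s$ is the classical John--Nirenberg space modulo $\cP_s$. Theorem \ref{t.ex}(i) shows that this identification does not hold when $p<\infty$ and $s\ge1$.
\end{itemize}
\end{remark}

\section{Embeddings between the spaces $jn_{(p,q,s)_\alpha}(\rn)$}\label{s.emb}

For an index $\kappa$, let $\overline s:=-1$ if $\alpha=0$ and $q=p$, and let $\overline s:=s$ otherwise.

\begin{theorem}\label{t.emb}
Let $\kappa_1$ and $\kappa_2$ be admissible on $\rn$. Then $jn_{\kappa_1}(\rn)\subset jn_{\kappa_2}(\rn)$ if and only if
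$$p_1\le p_2,\qquad\frac1{p_1}-\alpha_1\le\frac1{p_2}-\alpha_2,$$
and, in case both of these are equalities, $\overline s_1\le\overline s_2$.
\end{theorem}

We first prove a local version of the sufficiency. It puts no restriction on $s_1$.

\begin{proposition}\label{p.emb}
Let $\kappa_1,\kappa_2$ be indices with $\alpha_2<\alpha_1$, $\delta_1\le\delta_2\le1/q_2$ and $n\alpha_2\le s_2+1$. Then $jn_{\kappa_1}(Q)\subset jn_{\kappa_2}(Q)$ for every cube $Q$.
\end{proposition}

\begin{proof}
We may take $Q=Q_0$. Enlarging the first space, we may assume $q_1=1$ and $s_1\ge s_2$. If $\alpha_2=0$, then $q_2\le p_2$ and $1/p_2\ge\delta_1$. In this case Theorem \ref{t.inv} and the H\"older inequality give $jn_{\kappa_1}(Q_0)\subset L^{p_2}(Q_0)\subset jn_{\kappa_2}(Q_0)$. So let $\alpha_2>0$. By Theorem \ref{t.inv} we may then assume $q_2=1$. Fix $f$ with $[f]_{\kappa_1;Q_0}+\|f\|_{L^1(Q_0)}\le1$.

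We use an inequality of Marchaud type. Given cubes $I\subset J$, choose cubes $I=I_0\subset\cdots\subset I_k=J$ whose side lengths double at each step, except that the last ratio may be smaller. Then
\begin{equation}\label{e.march}
\frac{\omega_{1,s_2}(f,I)}{\ell(I)^{s_2+1}}\ls\sum_{i=0}^k\frac{\omega_{1,s_1}(f,I_i)}{\ell(I_i)^{s_2+1}}+\frac{\omega_{1,s_2}(f,J)}{\ell(J)^{s_2+1}}.
\end{equation}
Indeed, let $P_i\in\cP_{s_1}$ be optimal on $I_i$ for $i\le k$, and let $P_{k+1}\in\cP_{s_2}$ be optimal on $J$. Write $f-P_{k+1}=f-P_0+\sum_{i=0}^k(P_i-P_{i+1})$. Then \eqref{e.march} follows because, by the Taylor formula,
$$\omega_{1,s_2}(P,I)\ls\Big[\frac{\ell(I)}{\ell(I_i)}\Big]^{s_2+1}\fint_{I_i}|P|,\qquad P\in\cP_{s_1}.$$

\emph{Case 1) $\delta_1<\delta_2$, or $n\ge2$, or $\delta_1\notin\zz$.} For $R\in\cD$, let $c_R$ be formed with $(p_1,s_1,\alpha_1)$, and put $d_R:=|R|^{\delta_2-\delta_1}c_R$. We claim that $\|d\|_{\ell^r(\cD)}\ls1$ for some $r\in[1,p_2)$. If $\delta_1=\delta_2$, then $p_1<p_2$ and the claim follows from Proposition \ref{p.weak}. If $\delta_1<\delta_2$, then \eqref{e.level} gives
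$$\|d\|_{\ell^r(\cD_j)}\ls2^{-jn[\delta_2-\delta_1-(1/r-1/p_1)_+]}.$$
The bracket is positive for $r$ near $p_2$, since $\delta_2-\delta_1-(1/p_2-1/p_1)=\alpha_1-\alpha_2>0$. This proves the claim. By Lemma \ref{l.seq}, $F:=\sum_Rd_R|R|^{-1/p_2}\mathbf 1_{\wh R}$ satisfies $\|F\|_{L^{p_2}}\ls1$.

Apply \eqref{e.march} with $J=Q_0$. Each $I_i$ lies in some $\wh R$ with $\ell(I_i)\le\ell(R)<2\ell(I_i)$, and no $R$ is used more than twice. Since $n\alpha_2\le s_2+1$, we obtain
$$|I|^{-\alpha_2}\omega_{1,s_2}(f,I)\ls\sum_{i=0}^k|I_i|^{-\alpha_2}\omega_{1,s_1}(f,I_i)+1\ls\inf_IF+1.$$
Hence $[f]_{\kappa_2;Q_0}\ls\|F\|_{L^{p_2}}+1\ls1$.

\emph{Case 2) $n=1$ and $\delta_1=\delta_2=:\delta\in\zz$.} Again $p_1<p_2$. Put $c(I):=|I|^\delta\omega_{1,s_1}(f,I)$ and $d(I):=|I|^\delta\omega_{1,s_2}(f,I)$. The integer $s_2+1+\delta$ is at least $1/p_2$, and hence at least $1$. So \eqref{e.march} gives
\begin{equation}\label{e.line}
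d(I)\le C_2\sup_{I'\subset J}c(I')+C_2\frac{|I|}{|J|}d(J),\qquad I\subset J.
\end{equation}
In particular, $d$ is bounded by a constant $C_3$. Let $M(\eps)$ be the supremum of the cardinalities of packings all of whose members satisfy $d(I)>\eps$. Then $M$ vanishes on $[C_3,\infty)$.

Let $\eps<C_3$. By Lemma \ref{l.pierce}, a set $S$ with $\#S\ls\eps^{-p_1}$ meets all intervals with $c(I)>\eps/(2C_2)$. It cuts $Q_0$ into at most $\#S+1$ closed intervals $J$. By continuity, $c(I')\le\eps/(2C_2)$ for all $I'\subset J$. In a packing counted by $M(\eps)$, at most $\#S$ members have a point of $S$ in their interior. Any other member $I$ lies in some $J$, and \eqref{e.line} gives $2C_2d(J)|I|>\eps|J|$. Consequently, for any $A>1$,
$$M(\eps)\le\#S+\frac{2C_2}\eps\sum_Jd(J)\le CA\eps^{-p_1}+\frac{2C_2}\eps\int_{A\eps}^\infty M(t)\,dt.$$
Choose $A$ with $2C_2A^{1-p_1}/(p_1-1)\le1/2$. Then $B(\eps):=\sup_{t\ge\eps}t^{p_1}M(t)$ satisfies $B(\eps)\le CA+B(A\eps)/2$ and vanishes for large $\eps$. Thus $M(\eps)\ls\eps^{-p_1}$, and
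$$[f]^{p_2}_{\kappa_2;Q_0}\le p_2\int_0^{C_3}t^{p_2-1}M(t)\,dt\ls1.$$
In both cases \eqref{e.cube} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.emb}]
Suppose that the inclusion holds. By Lemma \ref{l.loc}, a sum of $N$ widely separated integer translates of a test function has norm comparable to $N^{1/p_k}$ in $jn_{\kappa_k}(\rn)$. Hence $p_1\le p_2$. Lemmas \ref{l.loc} and \ref{l.test} with $\tau=V$ give $V^{\delta_2}\ls V^{\delta_1}$ as $V\to0$, so $\delta_1\le\delta_2$.

Now assume these two inequalities. If one of them is strict, then $\alpha_2<\alpha_1$. The inclusion then follows from Proposition \ref{p.emb}, Lemma \ref{l.loc} and $\ell^{p_1}\subset\ell^{p_2}$.

If both are equalities, the two indices have the same $p$ and $\alpha$. By Theorem \ref{t.inv} and Lemma \ref{l.known}, $jn_{\kappa_k}(\rn)$ is $jn_{(p,1,\overline s_k)_\alpha}(\rn)$ if $\overline s_k\ge0$, and $L^p(\rn)$ otherwise. By \eqref{e.cube} and Lemma \ref{l.loc}, these spaces increase with $\overline s_k$. If $\overline s_2<\overline s_1$, then $n\alpha<s_1+1$, and Theorem \ref{t.ex}(i) with $s=s_1$ excludes the inclusion.
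\end{proof}

Taking $\kappa_2=(q,q,0,0)$, and using Theorem \ref{t.inv} and Lemma \ref{l.triv}, we answer the question in \cite[Remark 3.5]{SXY}.

\begin{corollary}
Let $1<p\le q<\infty$, $s\in\zz_+$, $\alpha>0$ and $\alpha\ge1/p-1/q$. Then
$$jn_{(p,q,s)_\alpha}(\rn)=jn_{(p,1,s)_\alpha}(\rn)\subsetneqq L^q(\rn).$$
\end{corollary}

\section{Localized Hardy-kind spaces and sharp duality}\label{s.dual}

We first recall the preduals constructed in \cite[Section 4]{SXY}.

\begin{definition}
Let $v\in(1,\infty)$, $w\in(1,\infty]$, $s\in\zz_+$ and $\alpha\in[0,\infty)$. A \emph{local $(v,w,s)_\alpha$-atom} on a cube $Q\subset\cX$ is a function $a$ supported in $Q$, with $\|a\|_{L^w}\le|Q|^{1/w-1/v-\alpha}$, which is orthogonal to $\cP_s$ if $\ell(Q)<c_0$. The space $hk_{(v,w,s)_\alpha}(\cX)$ consists of the sums
$$g=\sum_{i\in\nn}\sum_{j\in\nn}\lambda_{i,j}a_{i,j}\qquad\text{with}\qquad\sum_{i\in\nn}\Big(\sum_{j\in\nn}|\lambda_{i,j}|^v\Big)^{1/v}<\infty,$$
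taken in the weak-$*$ topology of $(jn_{(v',w',s)_\alpha}(\cX))^*$. Here, for each $i$, the $a_{i,j}$ are local atoms on cubes with pairwise disjoint interiors. The norm of $g$ is the infimum of the last sum. For an index $\kappa$ we write $hk_{\kappa'}(\cX):=hk_{(p',q',s)_\alpha}(\cX)$.
\end{definition}

Finite linear combinations of atoms are dense in $hk_{\kappa'}(\cX)$; see \cite[Remark 4.10]{SXY}. On a cube $Q$ with $\ell(Q)\ge c_0$, every $g\in L^{q'}(Q)$ is a multiple of an atom, with norm at most $C_Q\|g\|_{L^{q'}}$. Hence the space $L^\infty_c(\cX)$ of bounded functions with compact support is dense in $hk_{\kappa'}(\cX)$.

We write $hk_{\kappa_1'}(\cX)=hk_{\kappa_2'}(\cX)$ if the two norms are equivalent on this common dense subspace. We write $(hk_{\kappa_1'}(\cX))^*=jn_{\kappa_2}(\cX)$ if the pairing $\int_\cX fg$, $g\in L_c^\infty(\cX)$, defines an isomorphism of $jn_{\kappa_2}(\cX)$ onto that dual. By \cite[Theorem 4.11 and Remark 5.2]{SXY},
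\begin{equation}\label{e.dual}
(hk_{\kappa'}(\cX))^*=jn_\kappa(\cX)\quad\text{for every index }\kappa.
\end{equation}

We can now state the main theorem. The indices which it omits give only $\cP_s$ or $\{0\}$, as listed in Section \ref{s.def}.

\begin{theorem}\label{t.dual}
Let $\cX$ be $\rn$ or a cube, and let $\kappa_1,\kappa_2$ be admissible on $\cX$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $(hk_{\kappa_1'}(\cX))^*=jn_{\kappa_2}(\cX)$;
\item[\rm(ii)] $hk_{\kappa_1'}(\cX)=hk_{\kappa_2'}(\cX)$;
\item[\rm(iii)] $jn_{\kappa_1}(\cX)=jn_{\kappa_2}(\cX)$;
\item[\rm(iv)] either $\kappa_1=\kappa_2$, or one of the following holds:
\begin{itemize}
\item[\rm(a)] $\alpha_1=\alpha_2>0$, $p_1=p_2$, $s_1=s_2$ and $\min\{1/q_1,1/q_2\}\ge1/p_1-\alpha_1$;
\item[\rm(b)] $\alpha_1=\alpha_2=0$, $p_1=p_2$, $s_1=s_2$ and $\max\{q_1,q_2\}<p_1$;
\item[\rm(c)] $\alpha_1=\alpha_2=0$ and $q_1=q_2\ge\max\{p_1,p_2\}$.
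\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
A locally integrable function is determined by its action on $L_c^\infty(\cX)$. So \eqref{e.dual} shows that (i) is equivalent to (iii), and that (ii) implies (iii). By \eqref{e.dual} and the Hahn--Banach theorem,
$$\|g\|_{hk_{\kappa'}(\cX)}\sim\sup\Big\{\Big|\int_\cX fg\Big|:\ \|f\|_{jn_\kappa(\cX)}\le1\Big\},\qquad g\in L_c^\infty(\cX).$$
Thus (iii) implies (ii). Also, (iv) implies (iii), by Theorem \ref{t.inv} in case (a) and by Lemma \ref{l.known} in cases (b) and (c).

It remains to deduce (iv) from (iii). If $\cX$ is a cube, we may assume that it is $Q_1$. Using Lemma \ref{l.loc} when $\cX=\rn$, we see in either case that the norms of $jn_{\kappa_1}(Q_1)$ and $jn_{\kappa_2}(Q_1)$ are equivalent on $C_c^\infty((0,1)^n)$. By Lemma \ref{l.test}, for all dyadic volumes $\tau\le V\le1$,
\begin{equation}\label{e.comp}
V^{1/p_1}\tau^{-\alpha_1}+V^{1/q_1}\sim V^{1/p_2}\tau^{-\alpha_2}+V^{1/q_2}.
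\end{equation}
Taking $V=1$ gives $\alpha_1=\alpha_2=:\alpha$. Taking $\tau=V$ gives
\begin{equation}\label{e.min}
\min\{\delta_1,1/q_1\}=\min\{\delta_2,1/q_2\}.
\end{equation}

\emph{Case 1) $\alpha>0$.} Multiply \eqref{e.comp} by $\tau^\alpha$ and let $\tau\to0$. This gives $p_1=p_2$. By \eqref{e.min}, either $q_1=q_2$, or both $1/q_1$ and $1/q_2$ are at least $\delta_1$. If $s_2<s_1$, then $n\alpha\le s_2+1<s_1+1$ and $\omega_{1,s_1-1}\le\omega_{q_2,s_2}$. Theorem \ref{t.ex}(i) then gives a sequence bounded in the first space and unbounded in the second, a contradiction. By symmetry $s_1=s_2$. So $\kappa_1=\kappa_2$ or (a) holds.

\emph{Case 2) $\alpha=0$.} Now \eqref{e.min} says that $\max\{p_1,q_1\}=\max\{p_2,q_2\}$. If $q_1\ge p_1$ and $q_2\ge p_2$, this is (c). Otherwise we may assume $q_1<p_1$. If $q_2\ge p_2$, then $q_2=p_1$ and $jn_{\kappa_2}(Q_1)=L^{p_1}(Q_1)$, which contradicts the last assertion of Theorem \ref{t.ex}(i). Therefore $q_2<p_2=p_1$. As in Case 1), Theorem \ref{t.ex}(i) forces $s_1=s_2$, and (b) holds.
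\end{proof}

Taking $q_1=1$ and $q_2=w'$, we obtain the exact range of the invariance which was proved for $w>v$ in \cite[Proposition 5.1]{SXY}.

\begin{corollary}
Let $v\in(1,\infty)$, $w\in(1,\infty]$, $s\in\zz_+$ and $0\le n\alpha\le s+1$. Then $hk_{(v,w,s)_\alpha}(\cX)=hk_{(v,\infty,s)_\alpha}(\cX)$ if and only if
$$\alpha>0\ \text{ and }\ \frac1w\le\frac1v+\alpha,\qquad\text{or}\qquad\alpha=0\ \text{ and }\ w>v.$$
\end{corollary}

\begin{remark}
Theorem \ref{t.dual} settles duality and equality on both kinds of domain, and Theorem \ref{t.emb} settles inclusion on $\rn$. On a cube, Proposition \ref{p.emb} gives only a sufficient condition for inclusion, and we have not classified the proper inclusions there.
\end{remark}

\end{document}
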